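\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the LDP for mean field particle systems]{A Short
Proof of the Large Deviation Principle for Finite-State Mean Field Particle
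Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sample path large deviation principle of Dupuis,
Ramanan and Wu for the empirical measure of a finite-state mean field system
in which several particles may jump at once. The only large deviation result
used is the classical one for Poisson processes of constant rate, which is
carried over by a random time change. The jump rates vanish on the boundary of
the simplex. We deal with this by following the law of large numbers
trajectory for a short time, at no cost, and then following a slightly
contracted copy of the target path. No estimate of the speed at which the
boundary is left is needed, and as a result one of the four hypotheses of the
original theorem can be dropped. We also give a short proof of the locally
uniform refinement.
\end{abstract}

\maketitle

\section{Introduction}

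Many models of spin dynamics, communication networks and chemical kinetics
consist of $n$ particles, each with finitely many states, whose transition
rates depend on the rest of the system only through its empirical measure.
The empirical measure is then a jump Markov process on the simplex, and it
converges as $n\to\infty$ to the solution of an ordinary differential equation
(ODE) \cite{Kur}. A sample path large deviation principle (LDP) gives the
exponential rate of the probability that it follows some other path. For rates
bounded away from zero the LDP is classical \cite{SW}. In a particle system,
however, no particle can leave an empty state, and so the rates vanish on
parts of the boundary. When particles jump one at a time, this can be handled
by comparison with independent particles, in the manner of \cite{DG} (see
\cite{Leo,BS}), or through Hamilton--Jacobi equations \cite{Kra}.

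Dupuis, Ramanan and Wu \cite[Theorem 3.9]{DRW} proved the LDP for systems with
simultaneous jumps, for deterministic initial conditions anywhere in the
simplex. Their upper bound is taken from \cite{DEW}. Their lower bound combines
a variational representation for Poisson random measures \cite{BDM}, a
geometric construction of communicating paths, a polynomial lower bound on the
law of large numbers (LLN) trajectory, and separate analyses of short and long
times. The theorem was applied to reaction networks in \cite{ADE}. The purpose
of this paper is to prove it, under weaker hypotheses, without any of these
tools.

Other treatments of vanishing rates include \cite{SW2,KP,PS,PR,AAPR}. The
proofs in \cite{SW2,KP,PS,PR} use a change of measure, and \cite{PR} requires
random initial conditions with a continuous rate function. Agazzi, Andreis,
Patterson and Renger \cite{AAPR} allow deterministic initial conditions and
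estimate the numbers and types of jumps directly. They cover rates that vanish
much faster than ours. Their method requires a covering of the state space by
convex sets equipped with escape sequences of jumps, monotonicity of the small
rates near the escape directions, and a lower bound on the ratio of prelimit to
limit rates. Barbet, MacLaurin and Silverstein \cite{BMS} obtain a simple proof
by time changing Poisson processes, but their theorem is restricted to sets of
paths along which all rates are bounded away from zero.

Like \cite{BMS}, we write the empirical measure as the solution of an equation
driven by Poisson processes of unit rate. Limits of solutions are again
solutions, which gives the upper bound and the compactness of level sets. When
the limiting driver is Lipschitz continuous, Gronwall's inequality shows that
the solution is unique, whether or not the rates vanish. This gives the lower
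bound at every path that can be produced by multiplying the rates by bounded
factors. It remains to approximate a path $\gamma$ of finite cost by such
paths, without moving its initial point. We follow the LLN trajectory $\mu$ up
to time $\eps$, and from there we follow, up to a truncation,
\[
\mu(\eps)+\theta\bigl(\gamma(\cdot)-\gamma(0)\bigr),
\]
where $\theta$ is slightly less than one. The first piece is free. The second
dominates $\theta\gamma$ in every coordinate, so its jump rates are almost as
large as those along $\gamma$. All that must be known about $\mu(\eps)$ is that
its coordinates are positive.

Several ingredients of this argument have appeared before. The use of the LLN
trajectory to reach the interior comes from \cite{DRW}, where it is credited to
\cite{DNW}. There $\gamma$ is replaced by a convex combination of $\gamma$ and
$\mu$, which starts on the boundary and must still be analyzed near time zero.
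Starting with a short linear escape path is the device of \cite{SW2,KP,AAPR}.
Contracting a path toward an interior point and truncating its fluxes are used
in \cite{PS}, and our comparison of rates is close to the monotonicity and
superhomogeneity conditions of \cite{PR}. Proposition \ref{prop-transfer} is an
extended contraction principle of a familiar kind (cf.\ \cite{Gar}). Our
contribution is the observation that the delayed and contracted path can be fed
directly into the time change equation, so that no probability has to be
estimated near the boundary.

The paper is organized as follows. Section \ref{sec-model} describes the model
and Section \ref{sec-main} states the results. Section \ref{sec-rates} derives
the three properties of the rates on which the proof rests, and Section
\ref{sec-rep} develops the time change representation. The upper and lower
bounds are proved in Sections \ref{sec-upper} and \ref{sec-lower}. Section
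\ref{sec-local}, which is not needed for the main theorem, treats the locally
uniform refinement. No result of \cite{DRW} is used in the proofs.

\section{The Interacting Particle Systems}\label{sec-model}

\subsection{Model Description}

We use the model of \cite{DRW}. Let $\cX\doteq\{1,\dots,d\}$, let
$\cS\subset\RR^d$ be the simplex of probability vectors, and let
$\cS_n\doteq\cS\cap n^{-1}\mathbb{Z}^d$. We write $e_1,\dots,e_d$ for the
standard basis and $\|\cdot\|$ for the $\ell^1$ norm. Inequalities between
vectors are coordinatewise, and time runs over $[0,1]$.

Fix $K\in\mathbb{N}$, the largest number of particles that can jump together,
and let
\[
\cJ^k\doteq\{(\bi,\bj)\in\cX^k\times\cX^k: i_l\neq j_l\text{ for all }l\},
\qquad \cJ\doteq\bigcup_{k=1}^K\cJ^k .
\]
The system has $n\ge K$ particles, and its empirical measure at time $t$ is
$\mu^n(t)\in\cS_n$. For $(\bi,\bj)\in\cJ^k$, each group of $k$ particles in
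the states $\bi$ moves to the states $\bj$ at rate
$\Gamma^{k,n}_{\bi\bj}(\mu^n(t))\geq0$. These rates are unchanged when the same
permutation is applied to $\bi$ and $\bj$.

\subsection{The Empirical Measure Process}

Put $e_{\bi}\doteq\sum_l e_{i_l}$ and
$\cV\doteq\{e_{\bj}-e_{\bi}:(\bi,\bj)\in\cJ\}$. Let $A_k(n,\bi,x)$ count the
ordered $k$-tuples of distinct particles in the states $\bi$ when the empirical
measure is $x$. Thus $n^{-k}A_k(n,\bi,x)=\prod_l x_{i_l}+O(1/n)$, uniformly in
$x$. For $v\in\cV$, the Markov process $\mu^n$ jumps from $x$ to $x+v/n$ at
rate $n\lambda^n_v(x)$, where
\begin{equation}\label{lambdan}
\lambda_v^n(x)\doteq\sum_{k=1}^K\ \sum_{(\bi,\bj)\in\cJ^k:\,e_{\bj}-e_{\bi}=v}
\frac{A_k(n,\bi,x)}{n\,k!}\,\Gamma^{k,n}_{\bi\bj}(x).
\end{equation}
Throughout, the initial conditions $\mu^n(0)$ are deterministic and converge to
some $\mu_0\in\cS$.

\subsection{The Law of Large Numbers Trajectory}

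\begin{assumption}\label{ass-lip}
For each $k$ and $(\bi,\bj)\in\cJ^k$ there is a Lipschitz function
$\Gamma^k_{\bi\bj}$ on $\cS$ such that
$n^{k-1}\Gamma^{k,n}_{\bi\bj}(x_n)\to\Gamma^k_{\bi\bj}(x)$ whenever
$x_n\in\cS_n$ and $x_n\to x$.
\end{assumption}

The limit jump rates are
\begin{equation}\label{lambda}
\lambda_v(x)\doteq\sum_{(\bi,\bj)\in\cJ:\,e_{\bj}-e_{\bi}=v}\alpha_{\bi\bj}(x),
\qquad
\alpha_{\bi\bj}(x)\doteq\frac1{k!}\,\Gamma^k_{\bi\bj}(x)\prod_{l=1}^k x_{i_l}
\quad\text{for }(\bi,\bj)\in\cJ^k .
\end{equation}
The vector field $\sum_v v\lambda_v$ is Lipschitz, its coordinates sum to zero,
and its $i$th coordinate is nonnegative where $x_i=0$. Hence the ODE
\begin{equation}\label{ode}
\dot\mu(t)=\sum_{v\in\cV}v\lambda_v(\mu(t)),\qquad \mu(0)=\mu_0,
\end{equation}
has a unique solution in $\cS$, which we call the LLN trajectory.

\section{Main Results}\label{sec-main}

\subsection{Assumptions on the Limit Transition Rates}

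\begin{assumption}\label{ass-pos}
Each $\Gamma^k_{\bi\bj}$ either vanishes identically or is bounded away from
zero on $\cS$.
\end{assumption}

Let $\cJ_+\subset\cJ$ be the set of transitions of the second kind. The next
condition is called $K$-ergodicity in \cite{DRW}.

\begin{assumption}\label{ass-erg}
For any two distinct states $u,w\in\cX$ there are distinct states
$u=u_1,\dots,u_M=w$ and transitions $(\bi_m,\bj_m)\in\cJ_+$, $1\le m<M$, such
that $u_m$ occurs in $\bi_m$, $u_{m+1}$ occurs in $\bj_m$, and every entry of
$\bi_m$ belongs to $\{u_1,\dots,u_m\}$.
\end{assumption}

\subsection{The Large Deviation Principle}

Let $\ell(r)\doteq r\log r-r+1$ for $r\geq0$, and $\ell(r)\doteq\infty$ for
$r<0$. For $q,a\ge0$ set
\[
h(q,a)\doteq a\,\ell(q/a)=\sup_{s\in\RR}\{sq-a(e^s-1)\},
\]
where the supremum supplies the usual conventions $h(0,0)=0$ and
$h(q,0)=\infty$ for $q>0$. It also shows that $h$ is lower semicontinuous and
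that
\begin{equation}\label{coercive}
q\le h(q,a)+(e-1)a .
\end{equation}
For $x\in\cS$ and $\beta\in\RR^d$ define
\begin{equation}\label{L}
L(x,\beta)\doteq\inf\Bigl\{\sum_{v\in\cV}h(q_v,\lambda_v(x)):
q\in[0,\infty)^{\cV},\ \sum_{v\in\cV}vq_v=\beta\Bigr\}.
\end{equation}
Let $I_t(\gamma)\doteq\int_0^tL(\gamma(s),\dot\gamma(s))\,ds$ if $\gamma$ is
absolutely continuous on $[0,t]$, and $I_t(\gamma)\doteq\infty$ otherwise.
Write $I\doteq I_1$. The space $D([0,1]:\cS)$ of c\`adl\`ag paths carries the
Skorokhod topology and its Borel sets.

\begin{theorem}\label{th-main}
Suppose Assumptions \ref{ass-lip}, \ref{ass-pos} and \ref{ass-erg} hold. Then
for every Borel set $A\subset D([0,1]:\cS)$,
\begin{align}
\limsup_{n\to\infty}\frac1n\log\PP(\mu^n\in A)
&\le-\inf\{I(\gamma):\gamma\in\bar A,\ \gamma(0)=\mu_0\},\label{upper}\\
\liminf_{n\to\infty}\frac1n\log\PP(\mu^n\in A)
&\ge-\inf\{I(\gamma):\gamma\in A^\circ,\ \gamma(0)=\mu_0\}.\label{lower}
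\end{align}
For every compact $\mathcal K\subset\cS$ and $M<\infty$, the set
\begin{equation}\label{level}
\{\gamma\in D([0,1]:\cS):I(\gamma)\le M,\ \gamma(0)\in\mathcal K\}
\end{equation}
is compact. All of this remains true when closure, interior and compactness
refer to the uniform topology.
\end{theorem}

The uniform topology is finer, so the last version implies the first, and it
is the one we prove. Theorem \ref{th-main} contains \cite[Theorem 3.9]{DRW},
which has the same three assumptions and a fourth,
\cite[Assumption 3.8]{DRW}, that restricts the types of simultaneous jumps.

\begin{example}
Let $d=3$, and let $\cJ_+$ consist of $1\to2$, $2\to1$, $3\to1$ and the two
orderings of $(1,2)\to(2,3)$. Assumption \ref{ass-erg} holds. The only
transition in the direction $e_3-e_1$ needs a particle in state $2$, although
it does not deplete that state. The fourth assumption of \cite{DRW} excludes
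this.
\end{example}

\subsection{A Locally Uniform Refinement}

For $t\in(0,1]$ and $x\in\cS$ let
\[
J_t(x)\doteq\inf\{I_t(\gamma):\gamma(0)=\mu_0,\ \gamma(t)=x\}.
\]
The following is \cite[Theorem 3.12]{DRW}, again without the fourth
assumption. The time $t=0$ has to be excluded, since $x_n$ need not equal
$\mu^n(0)$.

\begin{theorem}\label{th-local}
Suppose Assumptions \ref{ass-lip} and \ref{ass-pos} hold, and that the single
particle rates $(\Gamma^1_{ij}(y))_{i\ne j}$ define an irreducible chain on
$\cX$ for every $y\in\cS$. If $t\in(0,1]$, $x_n\in\cS_n$ and $x_n\to x$, then
\[
\lim_{n\to\infty}\frac1n\log\PP(\mu^n(t)=x_n)=-J_t(x).
\]
\end{theorem}

\section{Properties of the Limit Jump Rates}\label{sec-rates}

The assumptions enter the proof of Theorem \ref{th-main} only through the next
lemma. Note first that if $x,y\in\cS$ and $y\ge\theta x$ with
$\theta\in(0,1]$, then $y-\theta x$ is a nonnegative vector of mass
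$1-\theta$. Therefore
\begin{equation}\label{close}
\|y-x\|\le2(1-\theta)\le2\log(1/\theta).
\end{equation}

\begin{lemma}\label{lem-rates}
Under Assumptions \ref{ass-lip}, \ref{ass-pos} and \ref{ass-erg}, the following
hold.
\begin{enumerate}
\item[(P1)] Each $\lambda_v$ is Lipschitz, and
$\max_{x\in\cS_n}|\lambda^n_v(x)-\lambda_v(x)|\to0$.
\item[(P2)] There is $p\in[0,\infty)$ such that
$\lambda_v(y)\ge\theta^p\lambda_v(x)$ whenever $v\in\cV$, $x,y\in\cS$,
$\theta\in(0,1]$ and $y\ge\theta x$.
\item[(P3)] The LLN trajectory satisfies $\mu_u(t)>0$ for all $u\in\cX$ and
$t\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cS$ is compact, the convergence in Assumption \ref{ass-lip} is uniform
on $\cS_n$. Thus (P1) follows from \eqref{lambdan} and \eqref{lambda}.

The functions $\log\Gamma^k_{\bi\bj}$, $(\bi,\bj)\in\cJ_+$, have a common
Lipschitz constant $C_1$. If $y\ge\theta x$, then \eqref{close} gives
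$\Gamma^k_{\bi\bj}(y)\ge\theta^{2C_1}\Gamma^k_{\bi\bj}(x)$, and clearly
$\prod_ly_{i_l}\ge\theta^K\prod_lx_{i_l}$. Hence (P2) holds with $p=K+2C_1$.

If $u$ occurs in $\bi$, then $\alpha_{\bi\bj}(x)$ is at most a constant times
$x_u$. Separating gains from losses in \eqref{ode}, we find $C_2<\infty$ such
that
\begin{equation}\label{gain}
\frac{d}{dt}\bigl(e^{C_2t}\mu_u(t)\bigr)\ \ge\
e^{C_2t}\sum_{(\bi,\bj)\in\cJ_+:\ u\text{ occurs in }\bj}
\alpha_{\bi\bj}(\mu(t))\ \ge\ 0 .
\end{equation}
Let $\cX_+$ be the set of states $u$ with $\mu_u>0$ on $(0,1]$. By
\eqref{gain}, it contains the support of $\mu_0$. If $(\bi,\bj)\in\cJ_+$ and
all entries of $\bi$ lie in $\cX_+$, then $\alpha_{\bi\bj}(\mu(t))>0$ on
$(0,1]$, so by \eqref{gain} all entries of $\bj$ lie in $\cX_+$. Induction
along the chains of Assumption \ref{ass-erg}, started from a state in the
support of $\mu_0$, gives $\cX_+=\cX$.
\end{proof}

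\section{The Time Change Representation}\label{sec-rep}

\subsection{Two Classical Results}

By (P1) there is an integer $R\geq1$ that bounds all the functions
$\lambda_v^n$ and $\lambda_v$. Let $N_v$, $v\in\cV$, be independent Poisson
processes of unit rate, and set $Y^n_v(u)\doteq N_v(nu)/n$ for $u\in[0,R]$.
The equation
\begin{equation}\label{timechange}
\mu^n(t)=\mu^n(0)+\sum_{v\in\cV}v\,
Y^n_v\Bigl(\int_0^t\lambda_v^n(\mu^n(s))\,ds\Bigr)
\end{equation}
can be solved from one jump to the next, and its solution is the Markov process
with jump rates $n\lambda_v^n$ \cite[Theorem 6.4.1 and Section 11.2]{EK}. We
realize $\mu^n$ in this way. After discarding a null set, \eqref{timechange}
holds at every sample point.

For $f:[0,R]\to\RR^{\cV}$ define
\[
\Phi(f)\doteq\sum_{v\in\cV}\int_0^R\ell(\dot f_v(u))\,du
\]
if $f$ is absolutely continuous and $f(0)=0$, and $\Phi(f)\doteq\infty$
otherwise.

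\begin{theorem}[LDP for Poisson processes]\label{th-poisson}
The sequence $\{Y^n\}$ satisfies the LDP with speed $n$ and rate function
$\Phi$ in $D([0,R]:\RR^{\cV})$ with the Skorokhod topology. The level sets of
$\Phi$ are compact.
\end{theorem}

This is Mogulskii's theorem \cite[Theorem 5.1.2]{DZ} for the random walk
$(N_v(k))_{v\in\cV}$, since replacing $N_v(nu)$ by $N_v(\lfloor nu\rfloor)$ is
an exponential equivalence; see also \cite[Exercise 5.2.12]{DZ}. We will use
the fact that Skorokhod convergence to a continuous limit is uniform.

\subsection{The Limit Equation}

\begin{definition}\label{def-drive}
The \emph{clocks} of a continuous path $\gamma:[0,1]\to\cS$ are
$\tau_v(t)\doteq\int_0^t\lambda_v(\gamma(s))\,ds$. A continuous function
$f:[0,R]\to\RR^{\cV}$ with $f(0)=0$ \emph{drives} $\gamma$ if
\begin{equation}\label{drive}
\gamma(t)=\gamma(0)+\sum_{v\in\cV}v\,f_v(\tau_v(t)),\qquad t\in[0,1].
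\end{equation}
\end{definition}

A given $f$ may drive several paths from the same point, but their totality is
stable in the following sense.

\begin{lemma}\label{lem-stable}
Let $f^m\to f$ uniformly on $[0,R]$, where $f$ is continuous and $f(0)=0$.
Suppose that $\gamma^m\in D([0,1]:\cS)$ satisfies
$\gamma^m(t)=\gamma^m(0)+\sum_vvf^m_v(\tau^m_v(t))$, where the functions
$\tau^m_v:[0,1]\to[0,R]$ are $R$-Lipschitz and
\[
\tau^m_v(t)-\int_0^t\lambda_v(\gamma^m(s))\,ds\to0
\quad\text{for all }v\text{ and }t.
\]
Then a subsequence of $\{\gamma^m\}$ converges uniformly to a path driven by
$f$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, along a subsequence $\gamma^m(0)\to x$ and
$\tau^m_v\to\tau_v$ uniformly, with $\tau_v(0)=0$. Since $f$ is uniformly
continuous, $\gamma^m$ converges uniformly to the continuous path
$\gamma\doteq x+\sum_vv\,f_v\circ\tau_v$. Since $\lambda_v$ is continuous,
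$\tau_v(t)=\int_0^t\lambda_v(\gamma(s))\,ds$.
\end{proof}

The next proposition will give both large deviation bounds.

\begin{proposition}\label{prop-transfer}
Let $\cH\subset D([0,R]:\RR^{\cV})$ be a nonempty compact set of continuous
functions that vanish at $0$. Let $G\subset D([0,1]:\cS)$ be open in the
uniform topology, and suppose $G$ contains every path that starts at $\mu_0$
and is driven by a member of $\cH$. Then there is an open set $U\supset\cH$
such that
\[
\{Y^n\in U\}\subset\{\mu^n\in G\}\quad\text{for all sufficiently large }n.
\]
\end{proposition}

\begin{proof}
If not, for each $m$ there are $n_m\ge m$ and a sample point at which
$f^m\doteq Y^{n_m}$ is within Skorokhod distance $1/m$ of $\cH$ while
$\gamma^m\doteq\mu^{n_m}\notin G$. Along a subsequence, $f^m$ converges to some
$f\in\cH$, and hence converges uniformly. By \eqref{timechange} and (P1),
Lemma \ref{lem-stable} applies. It produces a path that starts at $\mu_0$, is
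driven by $f$, and lies in the closed complement of $G$. This is a
contradiction.
\end{proof}

\subsection{Identification of the Rate Function}

A \emph{flux} for a path $\gamma:[0,1]\to\cS$ is an integrable Borel function
$q:[0,1]\to[0,\infty)^{\cV}$ such that
$\gamma(t)=\gamma(0)+\sum_vv\int_0^tq_v(s)\,ds$ for all $t$. Its \emph{cost}
is
\[
\cC(\gamma,q)\doteq\sum_{v\in\cV}\int_0^1
h\bigl(q_v(t),\lambda_v(\gamma(t))\bigr)\,dt .
\]
By \eqref{L}, $I(\gamma)\le\cC(\gamma,q)$. If the cost is finite, then $q_v=0$
a.e.\ on the set where $\lambda_v(\gamma)=0$.

\begin{lemma}\label{lem-rate}
\begin{enumerate}
\item[(a)] If $f$ drives $\gamma$, then $I(\gamma)\le\Phi(f)$.
\item[(b)] If $q$ is a flux for $\gamma$ of finite cost, then $\gamma$ is
driven by some $f$ with $\Phi(f)=\cC(\gamma,q)$. If in addition
$q_v\le B\lambda_v(\gamma)$ for all $v$ and some $B<\infty$, then $f$ can be
taken to be Lipschitz.
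\item[(c)] If $I(\gamma)<\infty$, then $\gamma$ has a flux of cost
$I(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The clocks of $\gamma$ are nondecreasing and $C^1$. Suppose that
$g_v:[0,R]\to[0,\infty)$ is Borel and that
\begin{equation}\label{qg}
q_v(t)=g_v(\tau_v(t))\,\lambda_v(\gamma(t))\quad\text{for a.e. }t .
\end{equation}
The substitution $u=\tau_v(s)$ then gives
\begin{equation}\label{subst}
\int_0^{\tau_v(t)}g_v\,du=\int_0^tq_v\,ds,\qquad
\int_0^{\tau_v(1)}\ell(g_v)\,du=\int_0^1h(q_v,\lambda_v(\gamma))\,ds .
\end{equation}

(a) We may assume $\Phi(f)<\infty$. Let $g_v$ be a nonnegative Borel version of
$\dot f_v$, and define $q$ by \eqref{qg}. By \eqref{drive} and \eqref{subst},
$q$ is a flux for $\gamma$ of cost at most $\Phi(f)$.

(b) Let $r_v\doteq q_v/\lambda_v(\gamma)$, with $r_v\doteq1$ where the
denominator vanishes. For $u\le\tau_v(1)$ put
$\sigma_v(u)\doteq\min\{t:\tau_v(t)=u\}$ and $g_v(u)\doteq r_v(\sigma_v(u))$.
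For $u>\tau_v(1)$ put $g_v(u)\doteq1$. If $\lambda_v(\gamma(t))>0$, then
$\tau_v$ is strictly increasing near $t$, so $\sigma_v(\tau_v(t))=t$. At almost
every other $t$ we have $q_v(t)=0$. Thus \eqref{qg} holds. By \eqref{subst} and
$\ell(1)=0$, the function $f_v(u)\doteq\int_0^ug_v$ drives $\gamma$ and
$\Phi(f)=\cC(\gamma,q)$. Under the additional hypothesis, $g_v\le\max(B,1)$.

(c) For closed $F\subset[0,\infty)^{\cV}$, let $L_F(x,\beta)$ be the infimum
in \eqref{L} restricted to $q\in F$. By \eqref{coercive} and the lower
semicontinuity of $h$, $L_F$ is lower semicontinuous and the infimum is
attained whenever it is finite. On $\{L<\infty\}$ the minimizer $q^*(x,\beta)$
in \eqref{L} is unique, by strict convexity. It is a Borel function, because
$q^*\in F$ exactly when $L_F=L$. Take $q(t)\doteq q^*(\gamma(t),\dot\gamma(t))$
for a.e.\ $t$. This function is integrable by \eqref{coercive}.
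\end{proof}

\section{Proof of the LDP Upper Bound}\label{sec-upper}

\begin{proof}[Proof of \eqref{upper}]
We may assume that the infimum in \eqref{upper} is positive. Let $M\ge0$ be any
smaller number, and put $\cH\doteq\{\Phi\le M\}$. By Lemma \ref{lem-rate}(a),
no path that starts at $\mu_0$ and is driven by a member of $\cH$ lies in
$\bar A$. Proposition \ref{prop-transfer}, with $G$ the complement of $\bar A$,
gives an open set $U\supset\cH$ with $\PP(\mu^n\in A)\le\PP(Y^n\notin U)$ for
large $n$. By Theorem \ref{th-poisson},
\[
\limsup_{n\to\infty}\frac1n\log\PP(\mu^n\in A)\le-\inf_{f\notin U}\Phi(f)\le-M.
\qedhere
\]
\end{proof}

\begin{proof}[Proof that \eqref{level} is compact]
Let $\{\gamma^m\}$ be a sequence in this set. By Lemma \ref{lem-rate}(c) and
(b), $\gamma^m$ is driven by some $f^m$ with $\Phi(f^m)\le M$. Along a
subsequence, $f^m\to f$ uniformly and $\Phi(f)\le M$. By Lemma
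\ref{lem-stable}, a further subsequence of $\{\gamma^m\}$ converges uniformly
to a path $\gamma$ driven by $f$. Then $\gamma(0)\in\mathcal K$, and
$I(\gamma)\le M$ by Lemma \ref{lem-rate}(a).
\end{proof}

\section{Proof of the LDP Lower Bound}\label{sec-lower}

\subsection{Perturbation Argument}

Properties (P2) and (P3) are used only in the following lemma.

\begin{lemma}\label{lem-perturb}
Suppose $\gamma(0)=\mu_0$ and $I(\gamma)<\infty$. For $\eps\in(0,1)$ there are
paths $\gamma^\eps:[0,1]\to\cS$ starting at $\mu_0$, with fluxes $q^\eps$, such
that
\begin{enumerate}
\item[(i)] $\gamma^\eps\to\gamma$ uniformly as $\eps\to0$;
\item[(ii)] $q^\eps_v\le B_\eps\lambda_v(\gamma^\eps)$ for all $v$ and some
$B_\eps<\infty$;
\item[(iii)] $\limsup_{\eps\to0}\cC(\gamma^\eps,q^\eps)\le I(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a flux for $\gamma$ of cost $I(\gamma)$, and set
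\[
\theta=\theta_\eps\doteq(1-\eps)\min_{i:\,\mu_i(0)>0}
\frac{\mu_i(\eps)}{\mu_i(0)} .
\]
The minimum is positive by (P3), and it is at most one because $\mu(\eps)$ and
$\mu(0)$ are probability vectors. Thus $\theta\in(0,1)$, and $\theta\to1$ as
$\eps\to0$ by the continuity of $\mu$. By the choice of $\theta$ and (P3), the
smallest coordinate $\eta$ of $\mu(\eps)-\theta\mu_0$ is strictly positive.

Let $\hat q_v\doteq\min(q_v,B\lambda_v(\gamma))$. Since $q_v=0$ a.e.\ where
$\lambda_v(\gamma)=0$, dominated convergence allows us to choose $B\ge1$,
depending on $\eps$, so that $\sum_v\|v\|\int_0^1(q_v-\hat q_v)\,ds\le\eta$.
Define
\[
\psi(t)\doteq\mu(\eps)+\theta\sum_{v\in\cV}v\int_0^t\hat q_v(s)\,ds,
\qquad t\in[0,1].
\]
Then
\[
\psi(t)-\theta\gamma(t)=\mu(\eps)-\theta\mu_0
-\theta\sum_{v\in\cV}v\int_0^t(q_v-\hat q_v)\,ds\ \ge\ 0 .
\]
The coordinates of $\psi(t)$ sum to one, so $\psi(t)\in\cS$. By \eqref{close}
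and (P2),
\begin{equation}\label{compare}
\|\psi(t)-\gamma(t)\|\le2(1-\theta),\qquad
\lambda_v(\psi(t))\ge\theta^p\lambda_v(\gamma(t)).
\end{equation}
Now set
\[
\bigl(\gamma^\eps(t),\,q_v^\eps(t)\bigr)\doteq
\begin{cases}
\bigl(\mu(t),\ \lambda_v(\mu(t))\bigr), & 0\le t\le\eps,\\[2pt]
\bigl(\psi(t-\eps),\ \theta\hat q_v(t-\eps)\bigr), & \eps<t\le1 .
\end{cases}
\]
Then $q^\eps$ is a flux for $\gamma^\eps$. Property (i) follows from
\eqref{compare} and the uniform continuity of $\mu$ and $\gamma$. By
\eqref{compare}, (ii) holds with $B_\eps=B\theta^{-p}$.

For (iii), fix $t$ and $v$, and write $a=\lambda_v(\gamma(t))$ and
$b=\lambda_v(\psi(t))$. Since $B\ge1$ and $\ell$ increases on $[1,\infty)$, we
have $h(\hat q_v,a)\le h(q_v,a)$. If $a>0$, then $b\ge\theta^pa>0$ and
\begin{align*}
h(\theta\hat q_v,b)
&=\theta h(\hat q_v,a)+\theta\hat q_v\log(\theta a/b)+b-\theta a\\
&\le h(q_v,a)+p\,q_v\log(1/\theta)+b-\theta a .
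\end{align*}
The final bound also holds if $a=0$, for then $\hat q_v=0$ and the left side
equals $b$. The interval $[0,\eps]$ contributes nothing to the cost of
$q^\eps$, and $h\geq0$. Hence
\[
\cC(\gamma^\eps,q^\eps)\le I(\gamma)
+p\log(1/\theta)\sum_{v\in\cV}\int_0^1q_v\,dt
+\sum_{v\in\cV}\int_0^1\bigl(\lambda_v(\psi)-\theta\lambda_v(\gamma)\bigr)\,dt .
\]
As $\eps\to0$ we have $\theta\to1$ and $\psi\to\gamma$ uniformly, so the last
two terms tend to zero.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of \eqref{lower}]
Let $\gamma\in A^\circ$ satisfy $\gamma(0)=\mu_0$ and $I(\gamma)<\infty$. Take
$\gamma^\eps$ and $q^\eps$ from Lemma \ref{lem-perturb}, with $\eps$ so small
that $\gamma^\eps\in A^\circ$ and $\cC(\gamma^\eps,q^\eps)<\infty$. By Lemma
\ref{lem-rate}(b), $\gamma^\eps$ is driven by a Lipschitz function $f$ with
$\Phi(f)=\cC(\gamma^\eps,q^\eps)$. Suppose $f$ also drives a path $\zeta$ that
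starts at $\mu_0$. Since $f$ and the $\lambda_v$ are Lipschitz, \eqref{drive}
gives
\[
\|\zeta(t)-\gamma^\eps(t)\|\le C\int_0^t\|\zeta(s)-\gamma^\eps(s)\|\,ds
\]
for some $C<\infty$, so $\zeta=\gamma^\eps$ by Gronwall's inequality.
Proposition \ref{prop-transfer} therefore applies with $\cH=\{f\}$ and
$G=A^\circ$. It gives an open set $U\ni f$ with
$\PP(\mu^n\in A)\ge\PP(Y^n\in U)$ for large $n$. By Theorem \ref{th-poisson},
\[
\liminf_{n\to\infty}\frac1n\log\PP(\mu^n\in A)\ge-\Phi(f)
=-\cC(\gamma^\eps,q^\eps).
\]
Let $\eps\to0$ and then optimize over $\gamma$. This proves \eqref{lower} and
completes the proof of Theorem \ref{th-main}.
\end{proof}

\begin{remark}
The proof applies to any sequence of jump Markov processes on $\cS_n$, with a
fixed finite set of jump directions, for which (P1)--(P3) hold. For particle
systems with $\mu_0$ in the interior of $\cS$, (P3) follows from \eqref{gain}
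alone, and Assumption \ref{ass-erg} is unnecessary. In general (P3) cannot
simply be omitted. Let $d=2$, let the only transitions be the orderings of
$(1,1,2)\to(2,2,1)$, at a constant positive limit rate, and let
$\mu^n(0)=e_1$. Then $\mu^n$ never moves. However, $\lambda_{e_2-e_1}(x)$ is a
positive multiple of $x_1^2x_2$, so the path $(1-t/2,\,t/2)$ has finite cost
and \eqref{lower} fails.
\end{remark}

\section{The Locally Uniform LDP}\label{sec-local}

\begin{proof}[Proof of Theorem \ref{th-local}]
The directed graph on $\cX$ with edge set $\cJ^1\cap\cJ_+$ is strongly
connected, so Assumption \ref{ass-erg} holds. Any path can be continued along
the ODE at no cost, so $I_t$ may be replaced by $I$ in the definition of $J_t$.
Evaluation at a fixed time is continuous in the uniform topology. By Theorem
\ref{th-main} and the contraction principle, for each $s\in(0,1]$ the sequence
$\{\mu^n(s)\}$ satisfies the LDP with the lower semicontinuous rate function
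$J_s$. Applying its upper bound to closed balls that shrink to $x$ gives
\[
\limsup_{n\to\infty}\frac1n\log\PP(\mu^n(t)=x_n)\le-J_t(x).
\]

For the lower bound, fix $\eps\in(0,t)$ and $\delta>0$. There is $b\in(0,1)$
such that, for large $n$, $\Gamma^{1,n}_{ij}\ge b$ on $\cS_n$ for every edge
$(i,j)$. Suppose $w\in\cS_n$ and $x_n$ are both within distance $\delta$ of
$x$. Then $w$ can be turned into $x_n$ by relocating $m\le n\delta$ particles,
the $k$th of them along a route of $r_k\le d$ edges. Consider the event that,
during a time interval of length $\eps$, these particles follow their routes
and no other jump occurs. The total jump rate never exceeds $nR|\cV|$, and the
admissible jump times form a set of volume $\prod_k\eps^{r_k}/r_k!$. The event
therefore has probability at least
\[
e^{-nR|\cV|\eps}\prod_{k=1}^m\frac{(b\eps)^{r_k}}{r_k!}
\ \ge\ e^{-nR|\cV|\eps}\,(b\eps/d)^{nd\delta}.
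\]
Apply the Markov property at time $t-\eps$ and the LDP lower bound to the event
$\{\|\mu^n(t-\eps)-x\|<\delta\}$, and then let $\delta\to0$. This yields
\begin{equation}\label{loclower}
\liminf_{n\to\infty}\frac1n\log\PP(\mu^n(t)=x_n)
\ge-J_{t-\eps}(x)-R|\cV|\eps .
\end{equation}

Finally, let $\gamma(0)=\mu_0$, $\gamma(t)=x$ and $I(\gamma)<\infty$, and let
$q$ be a flux of cost $I(\gamma)$. With $c\doteq t/(t-\eps)$, the path
$s\mapsto\gamma(cs)$ reaches $x$ at time $t-\eps$ and has velocity
$\sum_vv\,cq_v(cs)$. Since $c^{-1}h(cq_v,a)\le h(q_v,a)+q_v\log c$,
\[
J_{t-\eps}(x)\le I(\gamma)+(\log c)\sum_{v\in\cV}\int_0^1q_v\,ds .
\]
Hence $\limsup_{\eps\to0}J_{t-\eps}(x)\le J_t(x)$, and letting $\eps\to0$ in
\eqref{loclower} completes the proof.
\end{proof}

\end{document}
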